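\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\TV{d_{\mathrm{TV}}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Maximal displacement in voter models with stable branching: the branching approximation is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a population on $\Z^d$ with one individual per site. At rate $\nu(B)$, the individual at $z$ replaces those in the finite set $z+B$ by its children. We assume that $n^\alpha\nu(|B|\ge n)\to\kappa\in(0,\infty)$ for some $\alpha\in(1,2)$, and impose no moment condition on the shape of $B$. We compare the descendants of one individual with the critical branching random walk obtained by ignoring the competition for space. We prove that sparse samples from the two populations, with their exact locations, are asymptotically indistinguishable in total variation if and only if the transition probabilities of an ancestral line are $o(t^{-1/(\alpha-1)})$. This condition always holds for $d\ge 2/(\alpha-1)$ and can fail in every lower dimension. Under it, the tails of the two maximal displacements are asymptotically equal as soon as one of them is regularly varying. In particular, the formula of Hou, Jiang, Ren and Song (2023) holds for the interacting model with the same constant, in contrast with the case of finite offspring variance. We also obtain the survival probability, the Yaglom limit, and convergence to super-Brownian motion with stable branching.
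\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60K35; 60J80; 60J68

\medskip

\noindent\textbf{Keywords and Phrases}: Voter model, critical branching process, stable branching, maximal displacement, multiple mergers, super-Brownian motion.

\section{Introduction and notation}

\subsection{Introduction}

Let $\nu$ be a measure on the non-empty finite subsets $B$ of $\Z^d\setminus\{0\}$. Write $N=N(B)$ for the cardinality of $B$, and suppose that $\lambda:=\int N\,\dd\nu\in(0,\infty)$. The branching random walk $(Z_t)_{t\ge0}$ associated with $\nu$ consists of independent particles. A particle at $z$ dies at rate $\lambda$, and at rate $\nu(B)$ it produces one child at each site of $z+B$. This process is critical, so it dies out and visits only finitely many sites.

The tail of the maximal displacement $M$ of a critical spatial branching process was found by Sawyer and Fleischman \cite{SF} for branching Brownian motion, and by Lalley and Shao \cite{LS15} for branching random walks. Both papers assume a third moment for the offspring distribution. Hou, Jiang, Ren and Song \cite{HJRS} treated stable branching. Suppose that particles branch at rate $1$, have at least $n$ children with probability asymptotic to $\kappa n^{-\alpha}$, where $\alpha\in(1,2)$, and move as a centered L\'evy process with variance $\eta^2$ and a moment of order larger than $2\alpha/(\alpha-1)$. Their theorem states that
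\begin{equation}\label{HJRS}
\lim_{x\to\infty}x^{\frac2{\alpha-1}}\P(M\ge x)=\left(\frac{(\alpha+1)\eta^2}{\kappa(\alpha-1)\Gamma(2-\alpha)}\right)^{\frac1{\alpha-1}}.
\end{equation}
Heavy-tailed motions lead to other power laws \cite{LS16,Pr,HJRS2}. General reproduction schemes with finite variance are considered in \cite{Le}, and higher dimensions in \cite{HZ}.

All of these results use the independence of the particles. The question behind \cite{SF} is how far a neutral mutation spreads in a population, and there independence is only an approximation: when the population density is regulated, each birth causes a death. The regulated model corresponding to $\nu$ is the following voter model. Every site of $\Z^d$ carries exactly one individual. For each pair $(z,B)$, at rate $\nu(B)$, the individuals in $z+B$ are replaced by children of the individual at $z$. We say that the event $(z,B)$ \emph{covers} the sites of $z+B$. The set $\xi_t$ of sites carrying the mutation changes at such an event by
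\begin{equation}\label{dyn}
\xi\mapsto\xi\cup(z+B)\quad\mbox{if }z\in\xi,\qquad \xi\mapsto\xi\setminus(z+B)\quad\mbox{if }z\notin\xi .
\end{equation}
This is a lattice version of the spatial $\Lambda$-Fleming--Viot process \cite{BEV10}. See \cite{BEV13} for heavy-tailed events in that process, and \cite{AGS} for the stationary measures of a related broadcast voter model.

When $N\equiv1$, \eqref{dyn} is the classical voter model \cite{HL}. Its survival probability was found by Bramson and Griffeath \cite{BG}. Convergence to super-Brownian motion is due to Cox, Durrett and Perkins \cite{CDP} and Bramson, Cox and Le Gall \cite{BCLG}. Hitting probabilities and the range were studied by Merle \cite{Me} and Holmes and Perkins \cite{HP}. In these results the branching approximation gives the wrong constants, however large the dimension. For example, in the nearest-neighbor case with $\lambda=1$ and $d\ge3$,
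\[
\P(\xi_t\ne\emptyset)\sim\frac1{\gamma_d\,t},\qquad\mbox{while}\qquad\P(Z_t\ne0)\sim\frac1t,
\]
where $\gamma_d<1$ is the escape probability of simple random walk. For the spatial $\Lambda$-Fleming--Viot process with events of fixed radius, see \cite{CP}.

Less is known for stable branching. Without space, the relation between $\Lambda$-coalescents and branching processes is established in \cite{BLG,BBL}. The closest spatial result that we know of is due to Chetwynd-Diggle and Etheridge \cite{CE}. They obtain super-Brownian motion with stable branching from a sequence of spatial $\Lambda$-Fleming--Viot processes whose reproduction events are tuned along with the scaling. In this paper the model is fixed, and we follow the descendants of a single individual.

\subsection{Main results}

Throughout the paper we assume that, for some $\alpha\in(1,2)$ and $\kappa\in(0,\infty)$,
\begin{equation}\label{tail}
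\lim_{n\to\infty}n^\alpha\nu(N\ge n)=\kappa .
\end{equation}
Put $a(b):=\nu(\{B:b\in B\})$, so that $\sum_ba(b)=\lambda$. We assume that the support of $a$ generates the group $\Z^d$. Let $P_t(y)$ be the probability that the random walk with jump rates $a$ goes from $0$ to $y$ in time $t$, and let $\|P_t\|:=\max_yP_t(y)$. We will see that $\|P_t\|=O(t^{-1/(\alpha-1)})$ always holds. Our condition is that this bound is not attained:
\begin{equation}\label{T}
\lim_{t\to\infty}t^{\frac1{\alpha-1}}\|P_t\|=0 .
\end{equation}
Unless stated otherwise, both processes start from one individual at $0$. The survival probability of $Z$ satisfies
\begin{equation}\label{theta}
\theta_t:=\P(Z_t\ne0)\sim\big(\kappa\Gamma(2-\alpha)t\big)^{-\frac1{\alpha-1}} .
\end{equation}
We write $\TV$ for the total variation distance between the laws of two random elements.

\begin{thrm}\label{thm1}
For $\Lambda>0$ and large $t$, let $\Pi_t$ and $\Pi_t^*$ be the point measures on $\Z^d$ obtained from $\xi_t$ and $Z_t$ by keeping each individual independently with probability $\Lambda\theta_t$. The following are equivalent.
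\begin{enumerate}
\item[(i)] Condition \eqref{T} holds.
\item[(ii)] $\TV(\Pi_t,\Pi_t^*)=o(\theta_t)$ as $t\to\infty$ for every $\Lambda>0$.
\item[(iii)] $\TV(\Pi_t,\Pi_t^*)=o(\theta_t)$ as $t\to\infty$ for some $\Lambda>0$.
\end{enumerate}
\end{thrm}

The samples are non-empty with probability of order $\theta_t$. Thus (ii) says that even when a non-empty sample is observed, no test based on it can detect the competition. The next proposition shows that the critical dimension for this property is $2/(\alpha-1)$.

\begin{prop}\label{prop-dim}
If $d\ge2/(\alpha-1)$, then \eqref{T} holds. This is the case whenever $\sum_ba(b)|b|^2<\infty$. If $d<2/(\alpha-1)$, then \eqref{T} fails for the measure $\nu$ giving mass $m^{-d\alpha-1}$ to $\{-m,\dots,m\}^d\setminus\{0\}$ for each $m\ge1$.
\end{prop}

Let $\mathcal R$ and $\mathcal R^*$ be the sets of sites ever occupied by $\xi$ and $Z$. Fix a subadditive function $\varrho:\Z^d\to\R$ with $\varrho(0)=0$, such as the first coordinate or the Euclidean norm. Define the maximal displacements
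\[
M:=\max_{y\in\mathcal R}\varrho(y),\qquad M^*:=\max_{y\in\mathcal R^*}\varrho(y).
\]
A positive non-increasing function $U$ is \emph{consistently varying} if
\[
\lim_{\varepsilon\downarrow0}\limsup_{x\to\infty}\frac{U((1-\varepsilon)x)}{U(x)}=1 .
\]
Regularly varying tails have this property.

\begin{thrm}\label{thm2}
Assume \eqref{T}. If one of the functions $\P(M\ge x)$ and $\P(M^*\ge x)$ is consistently varying, then
\[
\lim_{x\to\infty}\frac{\P(M\ge x)}{\P(M^*\ge x)}=1 .
\]
Suppose in addition that $\varrho(y)=|y|$ and that the tails are regularly varying with negative index. Then the L\'evy--Prokhorov distance, for the Hausdorff metric, between the law of $\mathcal R/x$ given $M\ge x$ and the law of $\mathcal R^*/x$ given $M^*\ge x$ tends to $0$.
\end{thrm}

Theorem \ref{thm2} allows drift, heavy-tailed jumps, and any dependence between the number of children and their positions. In the diffusive regime the tail can be computed.

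\begin{cor}\label{cor1}
Assume \eqref{T} and let $\varrho(y)=y_1$. Suppose that $\eta^2:=\sum_ba(b)b_1^2<\infty$, that $\sum_ba(b)b_1=0$, and that
\begin{equation}\label{jump}
\nu\Big(\max_{b\in B}b_1\ge x\Big)=o\big(x^{-\frac{2\alpha}{\alpha-1}}\big)\qquad\mbox{as }x\to\infty .
\end{equation}
Then the maximal displacement $M$ of the voter model satisfies \eqref{HJRS}.
\end{cor}

Our last two theorems are the counterparts for stable branching of the theorems of \cite{BG} and \cite{CDP}.

\begin{thrm}\label{thm3}
The ratio $\P(\xi_t\ne\emptyset)/\theta_t$ is bounded away from $0$ and $\infty$. If \eqref{T} holds, then it tends to $1$, and for $s>0$,
\begin{equation}\label{yaglom}
\lim_{t\to\infty}\E\big(e^{-s\theta_t|\xi_t|}\,\big|\,\xi_t\ne\emptyset\big)=1-(1+s^{1-\alpha})^{-\frac1{\alpha-1}} .
\end{equation}
Moreover, under \eqref{T}, condition each process to survive to time $t$ and choose $k$ distinct individuals uniformly from it, if there are that many. For each fixed $k$, the total variation distance between the two vectors of positions tends to $0$.
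\end{thrm}

\begin{thrm}\label{thm4}
Suppose that $\sum_ba(b)|b|^2<\infty$ and $\sum_ba(b)b=0$, and let $Q_{ij}:=\sum_ba(b)b_ib_j$. Start $\xi$ from a finite set depending on $n$, and put $X^n_t:=\theta_n\sum_{y\in\xi_{nt}}\delta_{y/\sqrt n}$. If $X^n_0$ converges weakly to a finite measure $\mu$, then $X^n$ converges in law in the Skorohod topology to the super-Brownian motion $X$ determined by
\begin{equation}\label{sbm}
\E\, e^{-X_t(f)}=e^{-\mu(V_tf)},\qquad \partial_tV_tf=\frac12\sum_{i,j}Q_{ij}\partial_i\partial_jV_tf-\frac{(V_tf)^\alpha}{\alpha-1},\qquad V_0f=f .
\end{equation}
\end{thrm}

The proofs in \cite{LS15,HJRS} start from a closed equation for $\P(M\ge x)$. No such equation is available for $\xi$, and Theorems \ref{thm1} and \ref{thm2} do not assume that a scaling limit exists. We therefore compare the two processes directly, by the classical Lindeberg--Trotter interpolation between their generators.

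The main observation is as follows. Suppose that each individual has probability at most $h$ of leaving an observed descendant. Then the generators agree to first order in $h$, event by event, and the remainder involves only events that contain two members of the family. Under \eqref{tail}, the branching on the relevant scale comes from events with about $1/h$ children. Condition \eqref{T} ensures that the family occupies a vanishing fraction of the sites of such an event. With finite variance the events of bounded size dominate, which is why the constants change in that case. To pass from samples to hitting probabilities we sample the exit measure from a set, a device taken from the theory of branching processes \cite{Dy}.

We prove the necessity of \eqref{T} only for the property in Theorem \ref{thm1}. We do not determine the constant in the survival probability or the tail of $M$ when \eqref{T} fails.

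Below, $\P_S$ and $\P_x$ denote the laws of the processes started from a finite set $S$ and from $\{x\}$. We write $\bar B:=B\cup\{0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Preliminaries}

\subsection{Ancestral lines and survival probabilities}

By \eqref{tail}, $\nu(N\ge m)\asymp m^{-\alpha}$ for $m\ge1$. Hence, for $v\in(0,1]$, $m>0$ and every family $\mathcal C$ of sets,
\begin{equation}\label{basic}
\begin{gathered}
\int(N+1)\big(1\wedge(N+1)v\big)\dd\nu\le Cv^{\alpha-1},\\
\int_{N\le m}N^2\,\dd\nu\le Cm^{2-\alpha},\qquad\int_{\mathcal C}N\,\dd\nu\le C\nu(\mathcal C)^{1-1/\alpha}.
\end{gathered}
\end{equation}

Let $\mathcal Lu(z):=\sum_ba(b)(u(z+b)-u(z))$. For $u:\Z^d\to[0,1]$, set
\[
\Psi_B(u)(z):=\prod_{y\in z+\bar B}(1-u(y))-1+\sum_{y\in z+\bar B}u(y),\qquad\Psi:=\int\Psi_B\,\nu(\dd B).
\]
When all its variables are at most $v$, the partial derivatives of $\Psi_B$ lie in $[0,1\wedge Nv]$. Denote by $\psi(v)$ the value of $\Psi$ on the constant function $v$. The function $\psi$ is convex and $\psi(v)\asymp v^\alpha$ on $(0,1]$. By \cite[Theorem 8.1.6]{BGT}, as in \cite[Lemma 3.1]{HJRS},
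\begin{equation}\label{psi}
\psi(v)\sim\gamma v^\alpha\quad\mbox{as }v\downarrow0,\qquad\gamma:=\frac{\kappa\Gamma(2-\alpha)}{\alpha-1}.
\end{equation}
For $g:\Z^d\to[0,1]$, the function $u_t(z):=1-\E_z\prod_y(1-g(y))^{Z_t(y)}$ solves the backward equation
\begin{equation}\label{back}
\partial_tu_t=\mathcal Lu_t-\Psi(u_t),\qquad u_0=g .
\end{equation}
In particular $\theta_t'=-\psi(\theta_t)$, which gives \eqref{theta}. Also, $g\equiv\theta_s$ gives $u_t\equiv\theta_{s+t}$.

We construct $\xi$ from a Poisson process of events $(t,z,B)$. The \emph{ancestral line} of site $y$ at time $t$ runs backwards in time, and jumps to $z$ whenever it is covered by an event $(z,B)$. It is a random walk with jump rates $a(-\,\cdot)$, and $y\in\xi_t$ if and only if this line is in $\xi_0$ at time $0$. Consequently, the process started from $S$ is the union of the processes started from the points of $S$, and
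\[
\P_x(y\in\xi_t)=\E_xZ_t(y)=P_t(y-x).
\]
On finite sets, $\xi$ is a Markov chain with jump rate at most $2\lambda|\xi|$. It does not explode, because its size is dominated by a pure birth process with finite mean. The sizes $|\xi_t|$ and $|Z_t|$ are martingales.

\begin{lemma}\label{lem-surv}
The survival probability $q_t:=\P(\xi_t\ne\emptyset)$ satisfies $q_t\le Ct^{-1/(\alpha-1)}$.
\end{lemma}
\textbf{Proof:} The state $\{0\}$ jumps to $\bar B$ at rate $\nu(B)$ and to $\emptyset$ at rate $\lambda$. Since $\P_{\bar B}(\xi_t\ne\emptyset)\le1\wedge(N+1)q_t$, the backward equation gives
\[
q_t'=\int\big(\P_{\bar B}(\xi_t\ne\emptyset)-(N+1)q_t\big)\dd\nu\le-\nu(N\ge2/q_t)\le-cq_t^\alpha .
\]
The lemma follows by integration. \hfill$\Box$

\subsection{Concentration of the ancestral walk}

\begin{lemma}\label{lem-heat}
We have $\|P_t\|\le Ct^{-1/(\alpha-1)}$.
\end{lemma}
\textbf{Proof:} The walk with rates $a$ selects a set $B$ at rate $N(B)\nu(B)$, and then jumps by a uniform element of $B$. Let $N_*$ be the largest cardinality selected by time $t$, with $N_*=1$ if there is no jump. Given the selected sets, the position at time $t$ has no atom larger than $1/N_*$. Since $\P(N_*<m)\le\exp(-ctm^{1-\alpha})$ for $m\ge1$,
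\[
\|P_t\|\le\E(1/N_*)\le\int_0^1\exp(-ctv^{\alpha-1})\,\dd v\le Ct^{-1/(\alpha-1)} .
\]
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop-dim}:} Let $\phi(k):=\sum_ba(b)(1-\cos(k\cdot b))$. The support of $a$ generates $\Z^d$, so $\phi(k)\ge c|k|^2$ on $[-\pi,\pi]^d$. By Fourier inversion,
\[
t^{d/2}\|P_t\|\le\int_{[-\pi\sqrt t,\pi\sqrt t]^d}e^{-t\phi(k/\sqrt t)}\,\dd k\le C .
\]
This proves \eqref{T} when $d>2/(\alpha-1)$.

The points of $B$ are distinct, so $\sum_ba(b)|b|^2\ge c\int N^{1+2/d}\dd\nu$. The last integral is infinite when $d\le2/(\alpha-1)$. Thus a finite second moment forces $d>2/(\alpha-1)$. If $d=2/(\alpha-1)$, then $\sum_ba(b)(k\cdot b)^2=\infty$ for all $k$ outside a proper subspace. For these $k$, Fatou's lemma gives $t\phi(k/\sqrt t)\to\infty$. By dominated convergence $t^{d/2}\|P_t\|\to0$, which is \eqref{T}.

The measure in the last assertion satisfies \eqref{tail}. Its jump rates are symmetric and $a(b)\asymp|b|^{-d-\beta}$ with $\beta:=d(\alpha-1)<2$. Truncating the jumps at $r$ and using Chebyshev's inequality, we get $\sum_{|y|>r}P_t(y)\le Ctr^{-\beta}$. So a ball of radius $Ct^{1/\beta}$ carries half of the mass of $P_t$, and $\|P_t\|\ge ct^{-d/\beta}=ct^{-1/(\alpha-1)}$ for $t\ge1$. \hfill$\Box$

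\subsection{A two-point estimate}

For a non-empty finite initial set $S$ and $m\ge1$, define
\[
\chi_t(m):=\sup_{E\subset\Z^d,\ |E|=m}\ \frac1{m|S|}\sum_{w\in E}\sum_{y\in\Z^d}\P_S(y\in\xi_t,\ y+w\in\xi_t).
\]
This measures the fraction of a set of $m$ sites, placed relative to a typical member of $\xi_t$, that is occupied by $\xi_t$. Clearly $\chi_t(m)\le1$.

\begin{lemma}\label{lem-pair}
We have
\[
\chi_t(m)\le C\int_0^t\big(m^{-1}\wedge\|P_s\|\big)^{\alpha-1}\dd s+|S|\,\|P_t\| .
\]
\end{lemma}
\textbf{Proof:} Fix $E$ and choose $w$ uniformly in $E$. Let $W$ and $W'$ be the ancestral lines of $0$ and $w$, parametrized by backward time. By translation invariance, the quantity to be bounded equals
\begin{equation}\label{pair1}
\frac1{|S|}\sum_{x\in S}\P(x+W_t'-W_t\in S).
\end{equation}

The two lines are not independent, since one event can move both. To decouple them, take an independent copy of the Poisson process and call its points phantom events. Let $Y$ start from $w$. It responds to the true events that cover $Y$ but not $W$, and to the phantom events that cover both $Y$ and $W$. In every state of the chain $(W,Y)$, each coordinate jumps with rates $a(-\,\cdot)$ and there are no simultaneous jumps. Hence $W$ and $Y$ are independent random walks.

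Let $\zeta$ be the first time of a true or phantom event $(z,B)$ such that both $W$ and $Y$ lie in $z+\bar B$ just before it. Then $W'=Y$ on $[0,\zeta)$. The law of $Y_s$ has no atom larger than $v_s:=m^{-1}\wedge\|P_s\|$. For given $W_s$ and $B$, there are $N+1$ sites $z$ with $W_s\in z+\bar B$. By independence and \eqref{basic},
\[
\P(\zeta\le t)\le2\int_0^t\dd s\int(N+1)\big(1\wedge(N+1)v_s\big)\dd\nu\le C\int_0^tv_s^{\alpha-1}\dd s .
\]
Finally, $\P(x+Y_t-W_t\in S)\le|S|\,\|P_t\|$ for each $x$. Inserting these two bounds in \eqref{pair1} proves the lemma. \hfill$\Box$

\section{Proof of the main results}

We use one sampling scheme for all the theorems. Fix a set $D\subset\Z^d$ and a function $g:\Z^d\to[0,1]$, and start both processes from a non-empty finite set $S\subset D$. An individual is \emph{internal} if its ancestral line has stayed in $D$ since time $0$. An \emph{exit} is a child born outside $D$ to an internal parent.

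Keep each exit born by time $T$, and each internal individual alive at time $T$, independently with probability $g(y)$, where $y$ is its position. Let $\Pi_T$ be the point measure of the kept positions for $\xi$, and let $\Pi^*_T$ be the one for $Z$. The samples in Theorem \ref{thm1} correspond to $D=\Z^d$ and constant $g$.

In both models, the mean number of internal individuals is given by the semigroup $P^D_t$ of the walk killed on leaving $D$. In particular, the expected number of exits descending from one initial individual is the probability that the walk leaves $D$, so it is at most $1$.

\begin{prop}\label{prop-key}
Let $h\in(0,1]$ and suppose that
\begin{equation}\label{small}
\P_y(\Pi_t^*\ne0)\le h\qquad\mbox{for all }y\in D\mbox{ and }t\le T .
\end{equation}
Put $I:=\int_0^T\dd t\int N\big(1\wedge hN\chi_t(N)\big)\dd\nu$. Then for every $\delta\in(0,1]$,
\begin{equation}\label{key}
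\TV(\Pi_T,\Pi_T^*)\le Ch|S|\big(\delta(1+Th^{\alpha-1})+\delta^{-1}I\big),
\end{equation}
where $C$ depends only on $\nu$. If $D=\Z^d$, the left-hand side is at most $Ch|S|I$.
\end{prop}
\textbf{Proof:} Let $F$ be a $[0,1]$-valued function on finite point measures. We identify finite sets with point measures, and write $\sigma\pm y$ for $\sigma\pm\delta_y$.

\textbf{Step 1}: We express the difference of expectations through the generators. For finite point measures $\sigma$ on $D$ and $\pi$ on $\Z^d$, let
\[
H_t(\sigma,\pi):=\E F\Big(\pi+\sum_{y\in\sigma}\Pi_t^{*,y}\Big).
\]
Here the sum counts multiplicities, and the $\Pi^{*,y}_t$ are independent with the law of $\Pi_t^*$ under $\P_y$.

In each model, the internal population and the measure of exits kept so far form a Markov chain. Denote the two generators by $\mathcal G$ and $\mathcal G^*$, and the chain for the voter model by $(\sigma_t,\pi_t)$. For a set $\sigma\subset D$ and an event $e=(z,B)$, put
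\[
K_e:=(z+B)\cap D,\qquad J_e:=(z+B)\cap\sigma,\qquad n_e:=|J_e| .
\]
Let $\pi_e$ be the $g$-thinning of $(z+B)\setminus D$, and let $r_e:=\P(\pi_e\ne0)$. Writing $H$ for $H(\sigma,\pi)$ when no argument is shown, we have
\begin{align*}
\mathcal GH&=\sum_{z\in\sigma}\int\big(\E H(\sigma+K_e-J_e,\pi+\pi_e)-H\big)\dd\nu+\sum_{z\notin\sigma}\int\big(H(\sigma-J_e,\pi)-H\big)\dd\nu,\\
\mathcal G^*H&=\sum_{z\in\sigma}\int\big(\E H(\sigma+K_e,\pi+\pi_e)-H\big)\dd\nu+\sum_{z\in\Z^d}\int\sum_{y\in J_e}\big(H(\sigma-y,\pi)-H\big)\dd\nu .
\end{align*}
In the second line, the death rate $\lambda$ of the particle at $y$ is written as the total rate of the events covering $y$.

The backward equation for the branching chain is $\partial_tH_t=\mathcal G^*H_t$. Since $H_t$ is bounded, the rates are at most $2\lambda|\sigma|$, and $\E|\sigma_t|\le|S|$, Dynkin's formula gives
\begin{equation}\label{trotter}
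\E F(\Pi_T)-\E F(\Pi^*_T)=\E\int_0^T(\mathcal G-\mathcal G^*)H_{T-t}(\sigma_t,\pi_t)\,\dd t .
\end{equation}

\textbf{Step 2}: We show that for $H=H_t$ with $t\le T$,
\begin{equation}\label{gen}
|(\mathcal G-\mathcal G^*)H|\le2h\sum_z\int n_e\Big(1_{\{z\in\sigma\}}\big((1\wedge hN)+r_e\big)+(1\wedge hn_e)\Big)\dd\nu .
\end{equation}
For $y\in D$, let $\nabla_yH(\sigma,\pi):=H(\sigma+y,\pi)-H(\sigma,\pi)$. For all finite point measures $\sigma_1,\sigma_2$ on $D$ and $\pi_1,\pi_2$ on $\Z^d$,
\begin{equation}\label{second}
\big|\nabla_yH(\sigma_1+\sigma_2,\pi_1+\pi_2)-\nabla_yH(\sigma_1,\pi_1)\big|\le2h\big((1\wedge h|\sigma_2|)+1_{\{\pi_2\ne0\}}\big).
\end{equation}
Indeed, the left-hand side is the absolute value of the expectation of a second difference of $F$. This second difference is bounded by $2$. It vanishes unless the sample produced by the added particle at $y$ is non-empty and, independently, either $\pi_2\ne0$ or some particle of $\sigma_2$ produces a non-empty sample. So \eqref{second} follows from \eqref{small}.

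Suppose that $z\in\sigma$. The integrand corresponding to $e$ in $(\mathcal G^*-\mathcal G)H$ is the expectation of
\[
H(\sigma+K_e,\pi+\pi_e)-H(\sigma+K_e-J_e,\pi+\pi_e)-\sum_{y\in J_e}\nabla_yH(\sigma-y,\pi).
\]
Since $J_e\subset K_e$, adding the points of $J_e$ one at a time turns the first difference into $\sum_{y\in J_e}\nabla_yH(\sigma^y,\pi+\pi_e)$, where $\sigma\le\sigma^y\le\sigma+K_e-y$. Thus $\sigma^y$ exceeds $\sigma-y$ by at most $N$ particles. By \eqref{second}, the integrand is at most $2hn_e((1\wedge hN)+r_e)$ in absolute value.

Suppose that $z\notin\sigma$. The integrand is then
\[
H(\sigma,\pi)-H(\sigma-J_e,\pi)-\sum_{y\in J_e}\nabla_yH(\sigma-y,\pi).
\]
Now the first difference is $\sum_{y\in J_e}\nabla_yH(\sigma^y,\pi)$ with $\sigma-J_e\le\sigma^y\le\sigma-y$. By \eqref{second}, the integrand is at most $2hn_e(1\wedge hn_e)$ in absolute value. This proves \eqref{gen}.

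\textbf{Step 3}: We bound the terms of \eqref{gen} that do not contain $r_e$. Take $\sigma=\sigma_t$, which is a subset of $\xi_t$, and fix $B$. Use the definition of $\chi_t$ with $E=B$, and with $E=B-b$ for each $b\in B$. This gives
\[
\sum_z\E\big(n_e1_{\{z\in\sigma_t\}}\big)\le|S|N\chi_t(N),\qquad\sum_z\E\,n_e^2\le|S|N^2\chi_t(N).
\]
Also $\sum_z\E\,n_e\le|S|N$. Since $\chi_t\le1$, it follows that
\begin{equation}\label{crowd}
\E\int_0^T\dd t\sum_z\int n_e\Big(1_{\{z\in\sigma_t\}}(1\wedge hN)+(1\wedge hn_e)\Big)\dd\nu\le2|S|I .
\end{equation}
When $D=\Z^d$ we have $r_e=0$, and the proof is complete.

\textbf{Step 4}: We bound the term containing $r_e$. Considering the cases $hN\le\delta$ and $hN>\delta$ separately, we get
\[
hn_er_e\le\delta r_e+\delta^{-1}hn_e(1\wedge hN).
\]
The second term is handled by \eqref{crowd}. Put $r(z):=\int r_{(z,B)}\,\nu(\dd B)$. Then \eqref{key} will follow once we show that
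\begin{equation}\label{exits}
\int_0^TP_t^Dr(x)\,\dd t\le C(h+Th^\alpha),\qquad x\in D .
\end{equation}
For $z\in D$, let $u_t(z)$ be the probability that the branching process started at $z$ has a kept exit by time $t$. Set $u_t=0$ outside $D$. By \eqref{small}, $u_t\le h$ for $t\le T$. The backward equation on $D$ reads
\[
\partial_tu_t(z)=\mathcal Lu_t(z)-\Psi(u_t)(z)+\int r_{(z,B)}\prod_{y\in z+\bar B}(1-u_t(y))\,\nu(\dd B).
\]
We have $\Psi(u_t)\le\psi(h)\le Ch^\alpha$. The product is at least $1/2$ unless $(N+1)h>1/2$, and the family of such sets has measure at most $Ch^\alpha$. Hence $\partial_tu_t\ge\mathcal Lu_t+r/2-Ch^\alpha$ on $D$. Duhamel's formula now yields
\[
h\ge u_T(x)\ge\frac12\int_0^TP^D_tr(x)\,\dd t-CTh^\alpha ,
\]
which is \eqref{exits}. \hfill$\Box$

\begin{cor}\label{cor-key}
Assume \eqref{T} and fix $\Lambda\ge1$. As $h\downarrow0$,
\[
\TV(\Pi_T,\Pi_T^*)=o(h|S|),
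\]
uniformly over all $D$, $g$, $S$ and $T$ satisfying \eqref{small}, $|S|\le\Lambda/h$ and $T\le\Lambda h^{1-\alpha}$.
\end{cor}
\textbf{Proof:} Since $\delta$ in \eqref{key} is arbitrary, it suffices to show that $I\to0$ uniformly. Fix $\varepsilon\in(0,1)$. By \eqref{basic}, the sets with $N\le\varepsilon/h$ contribute at most $C\Lambda\varepsilon^{2-\alpha}$ to $I$, and the times $t\le\varepsilon h^{1-\alpha}$ contribute at most $C\varepsilon$.

For the remaining $N$ and $t$, use Lemma \ref{lem-pair}, a change of variables, and the fact that $\|P_t\|$ is non-increasing. We obtain
\[
\chi_t(N)\le\bar\chi:=C\int_0^\Lambda\Big(\frac1\varepsilon\wedge\frac{\|P_{sh^{1-\alpha}}\|}h\Big)^{\alpha-1}\dd s+\Lambda\frac{\|P_{\varepsilon h^{1-\alpha}}\|}h .
\]
By \eqref{T} and dominated convergence, $\bar\chi\to0$ as $h\downarrow0$. By \eqref{basic}, this part of $I$ is at most $C\Lambda\bar\chi^{\alpha-1}$. Letting $h\downarrow0$ and then $\varepsilon\downarrow0$ completes the proof. \hfill$\Box$

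\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}:} Take $D=\Z^d$ and $g\equiv h=\Lambda\theta_t$. Then \eqref{small} holds because $\E|Z_s|=1$, and $th^{\alpha-1}$ is bounded by \eqref{theta}. So Corollary \ref{cor-key} shows that (i) implies (ii). Clearly (ii) implies (iii). Suppose now that (iii) holds and (i) fails. We derive a contradiction from the fact that $\xi$ has at most one individual per site.

\textbf{Step 1}: We find a set in which the family has positive density. By the Cauchy--Schwarz inequality, $\|P_{2t}\|\le\sum_yP_t(y)^2$. Hence there is $c_0>0$ such that $\sum_yP_t(y)^2\ge2c_0\theta_t$ along a sequence $t\to\infty$. We work along this sequence. Let $E_t:=\{y:P_t(y)\ge c_0\theta_t\}$. Then $\sum_{y\in E_t}P_t(y)^2\ge c_0\theta_t$, and with Lemma \ref{lem-heat} we obtain
\begin{equation}\label{Et}
\theta_t|E_t|\le1/c_0,\qquad\sum_{y\in E_t}P_t(y)\ge c .
\end{equation}
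Consider the measures
\[
\theta_t^{-1}\P\big(\theta_t|\xi_t\cap E_t|\in\cdot\,,\ \xi_t\ne\emptyset\big)\quad\mbox{and}\quad\theta_t^{-1}\P\big(\theta_tZ_t(E_t)\in\cdot\,,\ Z_t\ne0\big)
\]
on $[0,\infty)$. Their masses are bounded by Lemma \ref{lem-surv}, and their first moments are at most $1$. Along a subsequence they converge weakly to finite measures $\mu$ and $\mu^*$.

Apply (iii) to the function $\pi\mapsto1-(1-s)^{\pi(E_t)}$, where $s\in[0,1]$. It shows that $1-e^{-s\Lambda x}$ has the same integral under $\mu$ and $\mu^*$. By uniqueness of Laplace transforms, $\mu=\mu^*$ on $(0,\infty)$. By \eqref{Et}, $\mu$ has bounded support and $\mu((0,\infty))>0$. The same is therefore true of $\mu^*$.

\textbf{Step 2}: We show that $\mu^*$ has unbounded support. By Step 1, there is $c_1>0$ such that $\P(\theta_tZ_t(E_t)>c_1)\ge c_1\theta_t$ for large $t$. The number of particles at time $t/2$ having descendants at time $t$ has mean $\theta_{t/2}\le C\theta_t$. By Markov's inequality, it exceeds a suitable constant $k_0$ with probability at most $c_1\theta_t/2$.

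Call a particle at time $t/2$ good if it has at least $c_1/(k_0\theta_t)$ descendants in $E_t$ at time $t$. We have shown that a good particle exists with probability at least $c_1\theta_t/2$. Given $Z_{t/2}$, the particles are good independently, each with probability at most $\theta_{t/2}$. Let $G$ be the sum of these conditional probabilities. Then $\E(1\wedge G)\ge c_1\theta_t/2$ and $\P(G>0)\le C\theta_t$. Hence $\P(G\ge c_2)\ge c_2\theta_t$ for some $c_2>0$.

Fix $k\ge1$. On $\{G\ge c_2\}$, the Poisson approximation shows that the conditional probability of having at least $k$ good particles stays bounded below as $t\to\infty$. Thus $\mu^*([kc_1/k_0,\infty))>0$ for every $k$. This contradicts Step 1. \hfill$\Box$

\medskip

We turn to hitting probabilities. For $A\subset\Z^d$, put
\[
v_A(x):=\P_x(\mathcal R\cap A\ne\emptyset),\qquad v^*_A(x):=\P_x(\mathcal R^*\cap A\ne\emptyset).
\]
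The following comparison holds for arbitrary sets.

\begin{prop}\label{prop-hit}
Assume \eqref{T}. There is a function $\omega$, depending only on $\nu$, with $\omega(h)=o(h)$ as $h\downarrow0$ and the following property. Let $A\subset A_1\subset A_2\subset\Z^d$ and $h>0$. Suppose that $v_A\vee v_A^*\le h$ outside $A_1$ and that $v^*_{A_1}\le h$ outside $A_2$. Then for all $x\in\Z^d$,
\[
v_A(x)\le v^*_{A_2}(x)+\omega(h),\qquad v^*_A(x)\le v_{A_2}(x)+\omega(h).
\]
\end{prop}
\textbf{Proof:} We may assume that $x\notin A_2$. Fix $\Lambda\ge1$ and let $h<1/(1+\Lambda^2)$. We use the sampling scheme with $S=\{x\}$, $D=\Z^d\setminus A_2$, $T=\Lambda h^{1-\alpha}$ and
\[
g=1\mbox{ on }A_1,\qquad g=\Lambda^2h\mbox{ on }A_2\setminus A_1,\qquad g=0\mbox{ on }D .
\]
The expected number of exits is at most $1$. So for $y\in D$,
\[
\P_y(\Pi^*_t\ne0)\le v^*_{A_1}(y)+\Lambda^2h\le(1+\Lambda^2)h .
\]
By Corollary \ref{cor-key}, for fixed $\Lambda$ and uniformly in the sets and in $x$,
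\begin{equation}\label{hit1}
\big|\P_x(\Pi_T\ne0)-\P_x(\Pi_T^*\ne0)\big|=o(h).
\end{equation}

In the voter model, let $\tau_1<\tau_2<\cdots$ be the times in $[0,T]$ at which exits are born. Let $Y_i$ be the number of exits born by time $\tau_i$, with $Y_0=0$, and let $Y$ be the number born by time $T$. Let $G$ be the event that one of these exits lies in $A_1$.

If $\xi$ hits $A$ and $\xi_T=\emptyset$, then one of these exits lies in $A$ or has a descendant in $A$. By the strong Markov property at $\tau_i$, the conditional probability that an exit born at $\tau_i$ outside $A_1$ has a descendant in $A$ is at most $h(Y_i-Y_{i-1})$. Summing over the indices $i$ with $hY_i\le1/\Lambda$, we obtain
\begin{align*}
v_A(x)&\le q_T+\P_x\big(G\cup\{hY>1/\Lambda\}\big)+\E_x\big(hY\wedge\Lambda^{-1}\big)\\
&\le q_T+(1+\Lambda^{-1})\,\E_x\big(1_G\vee(1\wedge\Lambda hY)\big).
\end{align*}
Given the process, $\Pi_T\ne0$ has probability at least $1_G\vee(1-e^{-\Lambda^2hY})$. By concavity, $1\wedge s\le(1-e^{-\Lambda s})/(1-e^{-\Lambda})$ for $s\ge0$. Lemma \ref{lem-surv} gives $q_T\le Ch/\Lambda$. Therefore
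\begin{equation}\label{hit2}
v_A(x)\le Ch/\Lambda+(1+C/\Lambda)\,\P_x(\Pi_T\ne0).
\end{equation}
Since $v_A(x)\le h$, this implies $v_A(x)\le\P_x(\Pi_T\ne0)+Ch/\Lambda$. A non-empty sample requires a visit to $A_2$, so \eqref{hit1} yields
\[
v_A(x)\le v^*_{A_2}(x)+Ch/\Lambda+o(h).
\]
As $\Lambda$ is arbitrary, this proves the first inequality. The proof of \eqref{hit2} applies to $Z$ as well, with $\theta_T$ in place of $q_T$, and this gives the second inequality. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:} \textbf{Step 1}: We compare the tails. Let $U$ be the tail that is consistently varying, and let $V$ be the other one. Both tend to $0$, since the ranges are finite. Apply Proposition \ref{prop-hit} with
\[
A=\{\varrho\ge x+2y\},\qquad A_1=\{\varrho\ge x+y\},\qquad A_2=\{\varrho\ge x\}.
\]
By subadditivity of $\varrho$ and translation invariance, we may take $h=U(y)+V(y)$. Thus, as $y\to\infty$, uniformly in $x$,
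\begin{equation}\label{UV}
\begin{split}
V(x+2y)&\le U(x)+o\big(U(y)+V(y)\big),\\
U(x+2y)&\le V(x)+o\big(U(y)+V(y)\big).
\end{split}
\end{equation}
Consistent variation implies $U(\varepsilon x)=O(U(x))$ for each $\varepsilon>0$. Taking $x=y$ in the first line of \eqref{UV}, we find that for all large $y$,
\[
\frac{V(3y)}{U(3y)}\le C+\frac12\,\frac{V(y)}{U(y)} .
\]
The ratio $V/U$ is locally bounded, so this inequality shows that it is bounded. We may now use \eqref{UV} with $y=\varepsilon x$ to get
\[
U((1+2\varepsilon)x)-o(U(x))\le V(x)\le U((1-2\varepsilon)x)+o(U(x)).
\]
Letting $x\to\infty$ and then $\varepsilon\downarrow0$ gives $V\sim U$.

\textbf{Step 2}: We compare the ranges. Let $-\beta<0$ be the index of $U$, and put
\[
\mu_x:=\P(\mathcal R/x\in\cdot)/U(x),\qquad\mu^*_x:=\P(\mathcal R^*/x\in\cdot)/U(x).
\]
Let $\mathcal K_r$ be the collection of compact sets that contain $0$ and a point of norm at least $r$. By Step 1, both measures of $\mathcal K_r$ tend to $r^{-\beta}$. The non-empty compact subsets of a closed ball form a compact space. Hence every sequence $x\to\infty$ has a subsequence along which $\mu_x\to\mu$ and $\mu_x^*\to\mu^*$ weakly on every $\mathcal K_r$, $r>0$. It suffices to prove that $\mu=\mu^*$.

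Let $K$ be a compact set with $0\notin K$, and write $K^\varepsilon$ for its closed $\varepsilon$-neighborhood. For small $\varepsilon$, apply Proposition \ref{prop-hit} to the lattice points of $xK^\varepsilon$, $xK^{2\varepsilon}$ and $xK^{3\varepsilon}$, with $h=U(\varepsilon x)+V(\varepsilon x)=O(U(x))$. By the portmanteau theorem,
\[
\mu(\mbox{hit }K)\le\liminf\mu_x(\mbox{hit }K^\varepsilon)\le\limsup\mu^*_x(\mbox{hit }K^{3\varepsilon})\le\mu^*(\mbox{hit }K^{3\varepsilon}).
\]
Let $\varepsilon\downarrow0$, and then exchange the two models. We get $\mu(\mbox{hit }K)=\mu^*(\mbox{hit }K)$ for every such $K$. By inclusion--exclusion, $\mu$ and $\mu^*$ agree on finite intersections of hitting events. These form a $\pi$-system generating the Borel sets, so $\mu=\mu^*$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor1}:} By Theorem \ref{thm2}, it suffices to prove \eqref{HJRS} for $U(x):=\P(M^*\ge x)$. The theorem of \cite{HJRS} does not apply directly, because here the children are born away from their parent. We use comparison functions instead.

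Put $p:=2/(\alpha-1)$. For $w:\Z\to[0,1]$, define
\[
\mathcal Fw(x):=\int\Big(1-\prod_{b\in\bar B}\big(1-w(x-b_1)\big)-(N+1)w(x)\Big)\dd\nu .
\]
Fix a level $x$, label a particle at $y$ by $x-y_1$, and freeze the particles with label at most $x_0$. The process $1-\prod(1-w(\mbox{label}))$, with the product over all living and frozen particles, is bounded and eventually constant. It is a supermartingale if $\mathcal Fw\le0$ on $(x_0,\infty)$, and a submartingale if $\mathcal Fw\ge0$ there. Therefore, for $x>x_0\ge0$:
\begin{itemize}
\item if $\mathcal Fw\le0$ on $(x_0,\infty)$ and $w=1$ on $(-\infty,x_0]$, then $U(x)\le w(x)$;
\item if $\mathcal Fw\ge0$ on $(x_0,\infty)$, then $U(x-x_0)\ge w(x)$.
\end{itemize}

Fix $A>0$ and $\delta\in(0,1)$. For $L\ge0$ let $f(x):=Ax^{-p}(1+(L/x)^\delta)$. Set $w:=1\wedge f$ on $(0,\infty)$ and $w:=1$ elsewhere. We claim that as $x\to\infty$, uniformly over all $L$ with $f(x)<1$,
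\begin{equation}\label{Fw}
\mathcal Fw(x)\le\frac{\eta^2}2f''(x)-(1+o(1))\psi(f(x))+o\big(x^{-2}f(x)\big),
\end{equation}
and that equality holds when $L=0$.

Let $\mathcal C$ be the family of sets $B$ with $\max_{b\in B}b_1>x/2$. By \eqref{jump} and \eqref{basic}, $\nu(\mathcal C)=o(x^{-p-2})$ and $\int_{\mathcal C}N\,\dd\nu=o(x^{-2})$. So $\mathcal C$ contributes $o(x^{-2}f(x))$ to $\mathcal Fw(x)$. Also $\int_{\mathcal C}\sum_{b\in B}b_1^2\,\dd\nu=o(1)$, and the Cauchy--Schwarz inequality gives $\int_{\mathcal C}\sum_{b\in B}|b_1|\,\dd\nu=o(x^{-1})$.

For $B\notin\mathcal C$, the integrand is $\sum_{b\in B}(w(x-b_1)-w(x))$ minus the value of $\Psi_B$ at the numbers $w(x-b_1)$, $b\in\bar B$. In the sum we bound $w(x-b_1)$ by $f(x-b_1)$, which is an equality if $L=0$ and $x$ is large. For $s\le x/2$,
\[
\Big|f(x-s)-f(x)+sf'(x)-\frac{s^2}2f''(x)\Big|\le Cf(x)\frac{s^2}{x^2}\Big(1\wedge\frac{|s|}x\Big).
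\]
By centering, the bounds on $\mathcal C$ and dominated convergence, the resulting sum integrates to $\frac{\eta^2}2f''(x)+o(x^{-2}f(x))$.

In $\Psi_B$, all the variables are at most $Cf(x)$. Replacing them by $f(x)$ changes $\Psi_B$ by at most
\[
Cf(x)\big(1\wedge Nf(x)\big)\sum_{b\in B}\Big(1\wedge\frac{|b_1|}x\Big).
\]
For any $\varepsilon>0$, the integral of this bound is at most
\[
C\varepsilon f(x)^\alpha+Cf(x)\sum_{|b_1|>\varepsilon x}a(b),
\]
and the last sum is $o(x^{-2})$. The part of $\psi(f(x))$ coming from $\mathcal C$ is $o(x^{-2}f(x))$ as well. This proves \eqref{Fw}.

Suppose that $\gamma A^{\alpha-1}>\eta^2(p+\delta)(p+\delta+1)/2$. We have $f''(x)\le(p+\delta)(p+\delta+1)x^{-2}f(x)$. By convexity of $\psi$ and \eqref{psi},
\[
\frac{\psi(f(x))}{f(x)}\ge\frac{\psi(Ax^{-p})}{Ax^{-p}}\sim\gamma A^{\alpha-1}x^{-2}.
\]
So there is $x_1$, independent of $L$, such that $\mathcal Fw(x)\le0$ whenever $x\ge x_1$ and $f(x)<1$. Choose $L$ with $f(x_1)\ge1$, and let $x_0$ solve $f(x_0)=1$. Then $\limsup_{x\to\infty}x^pU(x)\le A$.

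Suppose instead that $\gamma A^{\alpha-1}<\eta^2p(p+1)/2$, and take $L=0$. Then $\mathcal Fw(x)\ge0$ for large $x$, and so $\liminf_{x\to\infty}x^pU(x)\ge A$. Letting $\delta\downarrow0$, we conclude that
\[
\lim_{x\to\infty}x^pU(x)=\Big(\frac{\eta^2p(p+1)}{2\gamma}\Big)^{\frac1{\alpha-1}},
\]
which is the constant in \eqref{HJRS}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}:} We use the sampling scheme with $D=\Z^d$, $T=t$ and $g\equiv h$. Recall that $\P(\Pi_t^*\ne0)=\theta_{s+t}$ when $h=\theta_s$.

Take $h=\theta_{Kt}$ with $K>0$. By Proposition \ref{prop-key}, \eqref{basic} and the bound $\chi_t\le1$,
\[
q_t\ge\P(\Pi_t\ne0)\ge\theta_{(K+1)t}-Cth^\alpha\ge\theta_{(K+1)t}-C\theta_{Kt}/K .
\]
For a large fixed $K$ this gives $q_t\ge c\theta_t$. Lemma \ref{lem-surv} gives $q_t\le C\theta_t$.

Now assume \eqref{T}. Corollary \ref{cor-key} improves the last display to $q_t\ge\theta_{(K+1)t}-o(\theta_t)$ for every $K>0$. Letting $K\downarrow0$ gives $\liminf q_t/\theta_t\ge1$. For the upper bound, fix $\varepsilon,\Lambda>0$ and take $h=\Lambda q_{\varepsilon t}$, which is of order $\theta_t$. By the Markov property, concavity and Corollary \ref{cor-key},
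\[
q_{(1+\varepsilon)t}\le\E\big(1\wedge q_{\varepsilon t}|\xi_t|\big)\le\frac{\E\big(1-(1-h)^{|\xi_t|}\big)}{1-e^{-\Lambda}}\le\frac{\theta_t+o(\theta_t)}{1-e^{-\Lambda}} .
\]
Hence $q_t\sim\theta_t$.

Next take $h=1-e^{-s\theta_t}$. By \eqref{theta}, $h=\theta_u$ with $u\sim s^{1-\alpha}t$. Therefore
\[
\E\big(1-e^{-s\theta_t|\xi_t|}\big)=\theta_{t+u}+o(\theta_t)\sim\theta_t(1+s^{1-\alpha})^{-\frac1{\alpha-1}} .
\]
This proves \eqref{yaglom}. The same computation gives the classical limit theorem for $Z$; see \cite{Sl}.

The limit law has no atom at $0$. So in both models, given survival, the sample of Theorem \ref{thm1} has at least $k$ points with probability close to $1$ when $\Lambda$ and $t$ are large. On that event, $k$ points chosen uniformly from the sample form a uniform sample from the population. The last assertion now follows from Theorem \ref{thm1}(ii) and $q_t\sim\theta_t$. \hfill$\Box$

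\medskip
\noindent\textbf{Proof of Theorem \ref{thm4}:} Condition \eqref{T} holds by Proposition \ref{prop-dim}. Write $f_n(y):=f(y/\sqrt n)$.

\textbf{Step 1}: We prove convergence of the finite-dimensional distributions. Let $f\ge0$ be bounded and uniformly continuous, with modulus of continuity $m_f$. Let $u_t$ solve \eqref{back} with $g=1-e^{-\theta_nf_n}$. By translation invariance and $\E|Z_t|=1$,
\[
u_t\le C\theta_n,\qquad|u_t(y+b)-u_t(y)|\le\theta_nm_f(|b|/\sqrt n).
\]
The bound on the derivatives of $\Psi_B$ and \eqref{basic} then give, for every $\varepsilon>0$,
\[
\sup_{t,y}\big|\Psi(u_t)(y)-\psi(u_t(y))\big|\le Cm_f(\varepsilon)\theta_n^\alpha+C\theta_n\sum_{|b|>\varepsilon\sqrt n}a(b).
\]
So the left-hand side is $o(\theta_n/n)$. By \eqref{theta} and \eqref{psi}, $n\psi(\theta_nw)/\theta_n\to w^\alpha/(\alpha-1)$ uniformly for bounded $w$. Thus $w_t:=u_{nt}/\theta_n$ satisfies
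\[
w_t=P_{nt}f_n-\frac1{\alpha-1}\int_0^tP_{n(t-s)}w_s^\alpha\,\dd s+o(1),
\]
uniformly in space and for bounded $t$. The functions $V_tf$ are uniformly bounded and equicontinuous. By the central limit theorem, $V_tf(\cdot/\sqrt n)$ therefore satisfies the same approximate equation. Gronwall's inequality gives $\sup_y|w_t(y)-V_tf(y/\sqrt n)|\to0$.

Combining this with Corollary \ref{cor-key}, we obtain for every $\Lambda$
\[
\sup_{|S|\le\Lambda/\theta_n}\big|\E_S\,e^{-X^n_t(f)}-e^{-X_0^n(V_tf)}\big|\longrightarrow0 .
\]
The total mass $X_t^n(1)$ is a non-negative martingale with bounded mean, so $\sup_tX^n_t(1)$ is tight. The Markov property and induction now give convergence of the joint Laplace functionals at finitely many times.

\textbf{Step 2}: We prove tightness. Let $f$ be the sum of a constant and a function in $C_c^\infty(\R^d)$. Then $|n\mathcal Lf_n|\le C$, and
\[
X_t^n(f)=X^n_0(f)+\int_0^t\theta_n\sum_{y\in\xi_{ns}}n\mathcal Lf_n(y)\,\dd s+\mathcal M_t,
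\]
where $\mathcal M$ is a martingale. Let $\Delta_e$ be the jump of $\mathcal M$ caused by the event $e=(z,B)$ in the state $\xi$. Then $|\Delta_e|\le C\theta_nN$ if $z\in\xi$, and $|\Delta_e|\le C\theta_n|\xi\cap(z+B)|$ otherwise. By \eqref{basic},
\[
n\sum_z\int\big(|\Delta_e|\wedge\Delta_e^2\big)\dd\nu\le Cn\theta_n^\alpha|\xi|\le C\theta_n|\xi| .
\]
The function $\Theta(x):=\sqrt{1+x^2}-1$ satisfies $\Theta(x+y)-\Theta(x)-\Theta'(x)y\le2(|y|\wedge y^2)$. Hence $\E\,\Theta(\mathcal M_{\tau+s}-\mathcal M_\tau)\le Cs$ for every bounded stopping time $\tau$. The increment of the drift over $[\tau,\tau+s]$ has mean absolute value at most $Cs$. So $X^n(f)$ is tight by Aldous' criterion \cite{Al}.

By Jakubowski's criterion \cite{Ja}, $X^n$ is tight as a process with values in the finite measures on the one-point compactification of $\R^d$. Step 1 identifies every limit point as $X$. Since $X$ has c\`adl\`ag paths in the finite measures on $\R^d$, the convergence holds in the corresponding Skorohod space. \hfill$\Box$

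\end{document}
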